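\documentclass{amsart}
\usepackage{amssymb,cmll}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Coherence for $*$-autonomous categories and the isotopy of linear proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that equality of proofs in multiplicative linear logic, with units and
exchange, is ambient isotopy. A formula satisfying the usual counting condition
determines a graph of linear size in a 4-manifold. Its proofs, up to equivalence,
correspond bijectively to the isotopy classes of handlebodies which are built on this
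graph, with one handle for each par, and which carry the fundamental group of the
manifold. In dimension 3, every proof has a Heegaard surface, and two proofs are
equivalent exactly when their surfaces are isotopic. Both results come from a coherence
theorem which identifies the morphisms of the free $*$-autonomous category with
relative Nielsen classes in free groups.
\end{abstract}
\maketitle

\section{Introduction}

The $*$-autonomous categories are the models of multiplicative linear
logic~\cite{Girard}. Without the units, morphisms of the free model are represented
canonically by proof nets. With the units, each occurrence of $\bot$ must be tied to the
net by a \emph{thinning link}, or \emph{jump}, and a morphism is a class of nets under
\emph{rewiring}: a jump may be moved provided that the result passes the correctness
criterion again~\cite{Trimble,BCST,HughesCat}. This proviso separates the theory from
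the Joyal--Street calculus for monoidal categories~\cite{JS}, where equality is just
deformation.

Dunn and Vicary~\cite{DV} proposed that proof nets are shadows of higher-dimensional
objects, whose deformations account for equality of proofs. They gave such a notation
for the logic without exchange, with equivalence generated by the equations of a
presented monoidal bicategory. We prove that the proposal holds for the logic with
exchange, and with deformation meaning ordinary ambient isotopy. Our main result is an
algebraic coherence theorem. In the second part of the paper we turn it into geometry.

\subsection{Coherence for $*$-autonomous categories}

Formulas are built from literals $a,a^\perp,\dots$ and the units $1,\bot$ using
$\otimes$ and $\parr$. We write $\Pf(A)$ for the set of cut-free sequent proofs of
$\vdash A$ with atomic axioms, modulo permutations of adjacent rules. The morphisms
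$B\to C$ of the free symmetric $*$-autonomous category on the variables are the
elements of $\Pf(B^\perp\parr C)$; see~\cite{LS,HughesCat,HH}.

\begin{definition}
Let $p$ and $q$ be the numbers of occurrences of $\parr$ and $\bot$ in $A$. We call $A$
\emph{balanced} when it has $2n$ occurrences of literals and $p=q+n$.
\end{definition}

\noindent
Every provable formula is balanced, as one sees by counting the edges of a switching
graph.

\begin{definition}\label{def:groups}
Let $F_A$ be the free group on the following letters: one letter $t$; letters
$c_a,c_{a^\perp}$ for each variable of $A$; and a letter $x_B$ for each occurrence $B$
of a par, a $\bot$ or a literal. Define subgroups $G_B\le F_A$ by recursion on the
subformula occurrence $B$, writing $x$ for $x_B$ and $\alpha$ for a literal:
\begin{align*}
G_1&=\langle t\rangle, &
G_{C\otimes D}&=\langle G_C,\ G_D\rangle,\\
G_\bot&=\langle xtx^{-2}\rangle, &
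G_{C\parr D}&=\langle x^2G_Cx^{-2},\ x^3G_Dx^{-3}\rangle,\\
&&G_\alpha&=\langle t,\ xc_\alpha x^{-1},\ x^2c_\alpha x^{-2},\
            xc_{\alpha^\perp}x^{-2}\rangle .
\end{align*}
\end{definition}

\begin{definition}
Let $G\le F$ be groups. A tuple of elements \emph{generates $F$ over $G$} when its
entries, together with $G$, generate $F$. \emph{Nielsen equivalence} of such tuples is
generated by permuting the entries, inverting an entry, and multiplying an entry by an
element of the subgroup generated by $G$ and the other entries.
\end{definition}

\begin{theorem}[Coherence]\label{thm:coherence}
Let $A$ be balanced. Then $\Pf(A)$ is in bijection with the set of Nielsen classes of
$p$-tuples which generate $F_A$ over $G_A$. No shorter tuple generates $F_A$ over $G_A$.
\end{theorem}

\noindent
The bijection is explicit, with one entry for each axiom and each $\bot$-rule. Nielsen
moves can make the entries arbitrarily long words, with no evident logical meaning. The
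work lies in showing that this freedom creates no new proofs and no new equations.

\subsection{Geometrical proofs for linear logic}

Take a plane with one puncture for each letter of $F_A$, and let $N_A$ be its product
with $\R^2$. In $N_A$ we draw a graph $\Delta_A$ whose loops spell the elements of
$G_A$. It is essentially the syntax tree of $A$. At a par, the tree winds around the
corresponding puncture, meeting the left subformula after two turns and the right
subformula after three.

A \emph{handlebody on $\Delta_A$ with $k$ handles} is a regular neighbourhood $H$ of an
embedded graph obtained by attaching $k$ arcs to $\Delta_A$. It is only a subset of
$N_A$: the arcs are not part of the data. It \emph{fills} when $\pi_1H\to\pi_1N_A$ is
surjective.

\begin{theorem}[Proofs are handlebodies]\label{thm:four}
Let $A$ be balanced. Then $\Pf(A)$ is in bijection with the set of filling handlebodies
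on $\Delta_A$ with $p$ handles, up to ambient isotopy of $N_A$ fixing $\Delta_A$. No
handlebody with fewer handles fills.
\end{theorem}

Equality of proofs can also be seen with surfaces in dimension 3, although the logic is
symmetric.

\begin{theorem}[Equality is isotopy of surfaces]\label{thm:three}
For each balanced $A$ there is a compact orientable 3-manifold $M_A$, with a boundary
component $\Sigma$ of some genus $g$, having the following properties.
\begin{enumerate}
\item Each proof of $A$ has a Heegaard surface of genus $g+p$ in $(M_A,\Sigma)$. Two
proofs are equivalent if and only if their surfaces are ambient isotopic.
\item Each Heegaard surface of genus $g+p$ in $(M_A,\Sigma)$ determines an element of
$\Pf(A)$, invariant under isotopy. There is no Heegaard surface of smaller genus.
\end{enumerate}
\end{theorem}

\subsection{Related work}

Apart from~\cite{DV}, the closest result is Melli\`es's theorem that proofs of ribbon
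tensorial logic are equal exactly when their tangles are
isotopic~\cite{MelliesRibbon}. Negation in that logic is not involutive, and the
rewiring problem does not arise. The topological criteria of
M\'etayer~\cite{Metayer} and Melli\`es~\cite{MelliesCrit} concern correctness rather
than equality. Acclavio, Heijltjes and Hughes~\cite{AHH} give efficient canonical nets
for the intuitionistic fragment with unit. For the classical logic, Heijltjes and
Houston~\cite{HH} show that proof equivalence is PSPACE-complete. Our representation is
consistent with this: it is quick to compute, and the difficulty lies in deciding
isotopy.

Our main tool is Stallings folding~\cite{Stallings}, which in our graphs plays the part
of Danos's contractibility criterion~\cite{Danos}. Puder~\cite{Puder} showed that the
least number of generators over a subgroup is attained by identifying vertices of its
Stallings graph; see also~\cite{DS}. Proposition~\ref{prop:finite} refines this to a
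description of the Nielsen classes. The use of Nielsen classes to distinguish Heegaard
splittings is classical~\cite{BCZ,LM}. Bachman, Derby-Talbot and Sedgwick~\cite{BDS}
encode Boolean satisfiability in Heegaard genus, by a different method.

\section{Coherence for $*$-autonomous categories}\label{sec:coherence}

\subsection{Overview}

We first replace Nielsen classes by classes of finite objects, namely systems of pairs
of vertices in a graph. This step involves no logic. We then study the graph of a
formula, and show that each of its minimal systems determines a proof net up to
rewiring. Finally we bring every minimal system into a form that comes from a proof.

\subsection{Definitions}

The \emph{positive leaves} of $A$ are its occurrences of unnegated variables and of $1$.
A \emph{linking} $\lambda$ partitions the literal occurrences into dual pairs. A
\emph{jump function} $f$ sends each occurrence of $\bot$ to a positive leaf. A
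\emph{switching graph} is obtained from the syntax tree by deleting one of the two
argument edges of each par, and adding an edge for each link and each jump. The pair
$(\lambda,f)$ is a \emph{proof net} when every switching graph is a tree. A
\emph{rewiring} relates two proof nets which differ in one value of $f$.

We \emph{read} a pair $(\lambda,f)$ from a proof by taking $\lambda$ from its axioms, and
choosing $f(y)$ among the positive leaves of the premise of the rule that introduces
$y$. Such a leaf always exists. We use the following known result, in the formulation
of Hughes~\cite{HughesNets,HughesCat}; see also~\cite[Section~3]{HH}.

\begin{theorem}[\cite{DR,BCST,HughesNets,HughesCat}]\label{thm:nets}
The proof nets are exactly the pairs that can be read from proofs. Two proofs are
equivalent if and only if nets read from them are related by a sequence of rewirings.
\end{theorem}

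A \emph{labelled graph} has directed edges labelled by letters. It is \emph{folded} when
distinct edges with the same label have distinct sources and distinct targets. A
\emph{congruence} is an equivalence relation $\sim$ on the vertices such that, for all
edges $u\to v$ and $u'\to v'$ with the same label,
\[
u\sim u'\iff v\sim v' .
\]

\begin{definition}
A \emph{$k$-system} $S$ is a multiset of $k$ unordered pairs of vertices, where the two
members of a pair may coincide. We write $\sim_S$ for the least congruence containing
its pairs, and call $S$ \emph{complete} when $\sim_S$ has a single class. There are two
kinds of \emph{move}.
\begin{itemize}
\item A \emph{slide} relates $T+\{u,v\}$ and $T+\{u,v'\}$, where $v\sim_Tv'$.
\item A \emph{shift} relates $T+\{u,u'\}$ and $T+\{v,v'\}$, where $u\to v$ and
$u'\to v'$ are edges with the same label, possibly equal.
\end{itemize}
We write $\approx$ for the equivalence relation they generate, and $[S]$ for a class.
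\end{definition}

\noindent
Moves preserve $\sim_S$, and $T\approx T'$ implies $T+e\approx T'+e$. In a connected
graph, any degenerate pair $\{u,u\}$ can be shifted to any other.

\subsection{Reduction to a finite graph}

\begin{lemma}\label{lem:pendant}
Let $\Delta$ be a connected labelled graph containing an edge labelled $x$. Let
$\Delta^+$ be obtained by adding a vertex $w$, and an $x$-edge between $w$ and a vertex
$w_0$ of $\Delta$. Then inclusion induces a bijection between the classes of complete
$k$-systems on $\Delta$ and on $\Delta^+$.
\end{lemma}

\begin{proof}
Reversing all $x$-edges changes nothing, so let the new edge be $w_0\to w$. In this
proof $a\to b$ denotes an \emph{old} $x$-edge, meaning one in $\Delta$, and $T,T'$ denote
systems on $\Delta$.

The congruence generated by $T$ on $\Delta^+$ is obtained from the one on $\Delta$ as
follows. If $a\sim_Tw_0$ for some $a\to b$, add $w$ to the class of $b$; otherwise give
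$w$ a class of its own. Hence inclusion preserves moves, and preserves and reflects
completeness. We construct an inverse $r$.

\emph{Step 1: substitutes.} Let $v$ be a vertex of $\Delta$. A \emph{substitute} for
$(T,v)$ is a pair of one of the following forms, for some $a\to b$:
\[
\{b,v\}\ \text{ where } a\sim_Tw_0,\qquad\qquad \{a,w_0\}\ \text{ where } b\sim_Tv .
\]
If $c$ is such a pair, then $T+\{w,v\}\approx T+c$ on $\Delta^+$, and both
$a\sim_{T+c}w_0$ and $b\sim_{T+c}v$.

The class $[T+c]$ on $\Delta$ does not depend on $c$. Two substitutes of the same form
differ by a slide. For substitutes $\{b,v\}$ and $\{a',w_0\}$ of different forms, pass
through $\{b,b'\}$ and $\{a,a'\}$. We call this class $\rho(T,v)$. It depends only on
$[T]$ and the $\sim_T$-class of $v$.

If there is no substitute, then adding $w$ to the $\sim_T$-class of $v$ gives a
congruence on $\Delta^+$, which is the one generated by $T+\{w,v\}$. It has more than one
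class, since otherwise any old $x$-edge would give a substitute. So $\rho(T,v)$ is
defined whenever $T+\{w,v\}$ is complete.

\emph{Step 2: definition of $r$.} Let $S$ be complete on $\Delta^+$. Call a system
\emph{attached} if it contains a pair $\{w,v\}$ with $v\ne w$. If $S$ is attached, let
$T$ consist of its other pairs, with $w$ replaced by $v$, and put $r(S)=\rho(T,v)$.
Suppose we choose another pair $\{w,v'\}$ instead, giving $T'$. Then $T$ and $T'$ both
contain $\{v,v'\}$ and differ by slides along it, so $r(S)$ is unchanged. If $S$ is not
attached, obtain $r(S)$ by replacing each $\{w,w\}$ with $\{w_0,w_0\}$. In either case
$S$ is equivalent on $\Delta^+$ to the members of $r(S)$. If $S$ lies in $\Delta$ then
$r(S)=[S]$.

\emph{Step 3: invariance.} It remains to show that $r(U+e)=r(U+e')$ when a move replaces
$e$ by $e'$. If $U$ is attached by $\{w,v\}$, let $\varphi$ be the substitution
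$w\mapsto v$, and let $T$ be the image under $\varphi$ of the rest of $U$. If $U$ is not
attached, let $T$ be $U$ with each $\{w,w\}$ replaced by $\{w_0,w_0\}$. There are three
cases.

(a) Either $U$ is attached and $(T,v)$ has a substitute $c$, or $U$ is not attached and
$a\sim_Tw_0$ for some $a\to b$. In the first situation put $T'=T+c$. In the second put
$T'=T$, and let $\varphi$ be $w\mapsto b$. In both, $r(U+e)=[T'+\varphi(e)]$, and likewise
for $e'$. The map $\varphi$ carries $\sim_U$ into $\sim_{T'}$. It carries the ends of the
new edge to vertices which are $\sim_{T'}$-equivalent to the ends of an old $x$-edge. So
it turns a slide into a slide, and a shift into a shift composed with slides.

(b) $U$ is attached and $(T,v)$ has no substitute. Then
$r(U+e)=\rho(T+\varphi(e),v)$, and $\varphi$ carries $\sim_U$ into $\sim_T$ by Step~1.
Hence $T+\varphi(e)\approx T+\varphi(e')$, which suffices, unless the move is a shift
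along the new edge and an old one. In that case we may take $e=\{w_0,a\}$ and
$e'=\{w,b\}$, and both values of $r$ are $[T+\{w_0,a\}+\{v,b\}]$.

(c) $U$ is not attached and $w$ is alone in its $\sim_U$-class. A move between pairs in
$\Delta$, or between degenerate pairs, preserves $r$. A nontrivial slide involving $w$
replaces $\{w,v\}$ by $\{w,v'\}$ with $v\sim_Tv'$, and $\rho(T,v)=\rho(T,v')$. The
remaining possibility is a shift between $\{w_0,a\}$ and $\{w,b\}$. It preserves $r$
because $\{a,w_0\}$ is a substitute for $(T,b)$.
\end{proof}

Let $F$ be the free group on a finite set of letters. Let $\Delta$ be a finite connected
folded graph with a base vertex, in which every letter occurs. Let $G\le F$ be the group
of labels of closed paths at the base, where an edge crossed backwards contributes the
inverse letter. For each vertex $u$, choose the label $\omega(u)$ of a path from the base
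to $u$.

\begin{proposition}\label{prop:finite}
Sending each pair $\{u,v\}$ to $\omega(u)\omega(v)^{-1}$ gives a bijection from classes
of complete $k$-systems on $\Delta$ to Nielsen classes of $k$-tuples generating $F$ over
$G$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the graph whose vertices are the cosets $Gs$, with an $x$-edge
$Gs\to Gsx$ for each letter $x$. To a pair $\{Gs,Gs'\}$ assign $ss'^{-1}$, which is well
defined up to inversion and multiplication on either side by $G$. For a system $T$, let
$J_T$ be generated by $G$ and the elements assigned to its pairs. Congruences on $\Omega$
are the $F$-invariant equivalence relations, so $Gs\sim_TGs'$ exactly when
$J_Ts=J_Ts'$. In particular, $T$ is complete exactly when $J_T=F$.

A shift leaves $ss'^{-1}$ unchanged, and shifts bring the pair to $\{Gss'^{-1},G\}$. A
slide over $T$ multiplies the assigned element by an element of $J_T$, and every such
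multiplication is realized by a slide. This proves the statement with $\Omega$ in place
of $\Delta$.

Since $\Delta$ is folded, it embeds in $\Omega$ by $u\mapsto G\omega(u)$, and $\Omega$ is
obtained from it by attaching trees~\cite{Stallings}. So $\Omega$ is the union of a
chain of finite graphs that starts at $\Delta$ and grows by one pendant edge at a time.
Each system and each move on $\Omega$ occurs in some member of the chain. By the
description of congruences in the proof of Lemma~\ref{lem:pendant}, a system is complete
there exactly when it is complete on $\Omega$. The lemma now gives the result.
\end{proof}

We record a standard consequence for use in Section~\ref{sec:geometry}. Write $F_k$ for
a free group of rank $k$.

\begin{corollary}\label{cor:marking}
Let $\theta:P*F_k\to F$ be a homomorphism, where $P$ is a group with $\theta(P)=G$. All
$k$-tuples generating $P*F_k$ over $P$ have images that are Nielsen equivalent over $G$.
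\end{corollary}

\begin{proof}
The map $\theta$ factors through $G*F_k$, so it suffices to show that all $k$-tuples
generating $G*F_k$ over $G$ are equivalent. Apply Proposition~\ref{prop:finite} to a
wedge of loops labelled by a basis of $G$, with $k$ pendant edges labelled by a basis of
$F_k$. No label is repeated, so the complete $k$-systems are the spanning trees on the
$k+1$ vertices. Slides turn each of them into the star at the base.
\end{proof}

\subsection{The graph of a formula}

Fix a balanced formula $A$. A \emph{gate} is an occurrence of $\bot$ or of a literal.

\begin{definition}
The labelled graph $\Delta_A$ has a vertex $o_B$, the \emph{root} of $B$, for each
subformula occurrence $B$. Its base is $o_A$. The rest of its structure is as follows.
\begin{itemize}
\item If $B=C\otimes D$, the vertices $o_B$, $o_C$ and $o_D$ are identified.
\item If $B=C\parr D$, there is a new vertex $m_B$, and a path
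$o_B\to m_B\to o_C\to o_D$ of three $x_B$-edges.
\item A gate $y$ has two new vertices $z_y,z'_y$, and a path $o_y\to z_y\to z'_y$ of two
$x_y$-edges.
\item If $y$ is a $\bot$, there is also a $t$-edge $z_y\to z'_y$.
\item If $y$ is a literal $\alpha$, there is also a $c_{\alpha^\perp}$-edge
$z_y\to z'_y$, and there are $c_\alpha$-loops at $z_y$ and at $z'_y$.
\item Each vertex which is the root of some $1$ or literal carries a single $t$-loop.
\end{itemize}
The vertices $z_y,z'_y$ are \emph{inner} to $y$, and all other vertices are
\emph{outer}. The outer vertices and the edges of the pars form a tree $\Delta^\circ$. A
\emph{key} is a complete $p$-system on $\Delta_A$.
\end{definition}

\noindent
This graph is connected and folded, every letter occurs in it, and its closed paths at
the base spell $G_A$. By Proposition~\ref{prop:finite}, our task is to classify keys.

\begin{definition}
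The \emph{standard system} $S(\lambda,f)$ has the pair $\{z_y,z_{y'}\}$ for each link
$\{y,y'\}$ of $\lambda$, and the pair $\{z_y,o_{f(y)}\}$ for each occurrence $y$ of
$\bot$.
\end{definition}

\begin{lemma}\label{lem:sound}
If $(\lambda,f)$ is read from a proof, then $S(\lambda,f)$ is a key. Its class depends
only on the equivalence class of the proof.
\end{lemma}

\begin{proof}
A congruence which identifies the ends of one $x_B$-edge identifies the whole
$x_B$-path. A congruence which identifies an end of an edge with a vertex carrying a
loop of the same label identifies both ends of that edge. Hence the pair of a link
identifies the roots and inner vertices of its two literals, and the pair
$\{z_y,o_{f(y)}\}$ identifies $o_y$, $z_y$, $z'_y$ and $o_{f(y)}$.

It follows by induction that the pairs contributed by a subproof of $\vdash\Gamma$
identify all vertices belonging to the formulas of $\Gamma$. For the tensor rule we use
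$o_C=o_D$. For the par rule we already know $o_C\sim o_D$, and this collapses the
$x_B$-path. So $S(\lambda,f)$ is complete, and it has $q+n=p$ pairs.

Applying the same observation to the premise of a $\bot$-rule shows that different
choices of $f(y)$ are related by a slide. Finally, a common net can be read from two
proofs that differ by one permutation. Indeed, the axioms are the same, and for each
$\bot$-rule one of the two sets of available positive leaves contains the other.
\end{proof}

\subsection{The shape of a key}

Let $\pi(u)\in\Z^p$ list the exponent sums of the $p$ par letters in $\omega(u)$. This is
well defined, because the par edges lie on no cycle. Note that
$\pi(o_y)=\pi(z_y)=\pi(z'_y)$ for each gate. The \emph{vector} of a pair $\{u,v\}$ is
$\pm(\pi(u)-\pi(v))$.

\begin{lemma}[Independence]\label{lem:indep}
If $u\sim_Tv$, then $\pi(u)-\pi(v)$ is in the span of the vectors of $T$. Hence a
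complete system has at least $p$ pairs, and the vectors of a key form a basis of $\Z^p$.
\end{lemma}

\begin{proof}
Equality of $\pi$ modulo any subgroup of $\Z^p$ is a congruence, and the differences
$\pi(u)-\pi(v)$ generate $\Z^p$.
\end{proof}

For a system $T$, let $Q(T)$ be the following multigraph. Its nodes are the gates and one
further node $*$. Each pair of $T$ gives an edge, where an inner vertex stands for its
gate and every outer vertex stands for $*$. An \emph{island} is a component not
containing $*$.

Let $S$ be a key. A cycle of $Q(S)$ avoiding $*$ would give a relation among the vectors
of $S$, so each island is a tree. The inner vertices of an island therefore have an
integer \emph{height} function $h$, constant on each pair, such that $h(z'_y)-h(z_y)$ is
$3$ when $y$ is a $\bot$ and $1$ when $y$ is a literal.

\begin{lemma}[Shape]\label{lem:shape}
For a key $S$, the following hold.
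\begin{enumerate}
\item $Q(S)$ is a forest, and every literal lies in an island.
\item Each island contains exactly two literals, and they are dual.
\item If the path of pairs joining these literals starts at the inner vertex $u$ and
ends at the inner vertex $u^*$, then $h(u)=h(u^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an island. Partition its inner vertices by height, and put all other vertices of
$\Delta_A$ in one further class. This relation contains $S$ and has more than one class,
so it is not a congruence. It does satisfy the congruence condition for $t$, since all
$t$-edges in the island raise the height by $3$. It also satisfies it for each $x_B$,
since the vertices of the $x_B$-path lie either in one class or in distinct classes.

So the condition fails for some $c_\alpha$. The $c_\alpha$-edges in the island are loops,
at occurrences of $\alpha$, or raise the height by $1$, at occurrences of $\alpha^\perp$.
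A failure must involve one edge of each kind. Thus the island contains occurrences of
$\alpha$ and $\alpha^\perp$ which have inner vertices of equal height.

There are therefore at most $n$ islands. But $Q(S)$ has $q+2n+1$ nodes and $q+n$ edges,
so it has at least $n+1$ components, with equality only for a forest. This proves (1)
and (2). For (3), the coincidence of heights gives $|h(u)-h(u^*)|\le2$. The path passes
only through occurrences of $\bot$, so this difference is also a multiple of $3$.
\end{proof}

The islands thus define a linking $\lambda_S$. Deleting $*$ from its component leaves
trees of $\bot$'s, which we call \emph{branches}. Each branch is joined to $*$ by exactly
one pair.

\begin{definition}
The \emph{anchor} $j(y)$ of a gate is an outer vertex. If $y$ is in an island, it is the
root of the positive literal of that island. If $y$ is in a branch, it is the outer end
of the pair joining that branch to $*$.

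For a set $Y$ of $\bot$'s, let $E_Y$ be the least congruence on $\Delta^\circ$ that
identifies $o_y$ with $j(y)$ for every literal $y$ and every $y\in Y$. A \emph{partial
schedule} is a list $y_1,\dots,y_r$ of distinct $\bot$'s, with positive leaves $f(y_i)$
called their \emph{targets}, such that
\[
j(y_i)\ \ E_{\{y_1,\dots,y_{i-1}\}}\ \ o_{f(y_i)}\qquad\text{for all } i .
\]
It is a \emph{schedule} when it lists every $\bot$.
\end{definition}

\noindent
We use two properties of this definition. First, $E_Y$ grows with $Y$, so partial
schedules can be \emph{merged}: one of them, followed by the new entries of another, is
again a partial schedule. Second, by induction on $i$,
\begin{equation}\label{eq:targets}
\parbox{0.82\textwidth}{$E_{\{y_1,\dots,y_i\}}$ is generated by the pairs of roots of
linked literals, together with the pairs $\{o_{y_k},o_{f(y_k)}\}$ for $k\le i$.}
\end{equation}

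The next lemma says that a key can identify no more than its schedules predict.

\begin{lemma}\label{lem:bound}
Let $S$ be a key. Either let $T=S$ and $K=\varnothing$, or let $T=S-e$, where $Q(T)$ has
a component $K$ consisting only of $\bot$'s. Let $Y$ be the largest set of $\bot$'s
outside $K$ that is listed by a partial schedule. For $w$ not inner to $K$, put
$\beta(w)=w$ if $w$ is outer, and $\beta(w)=j(y)$ if $w$ is inner to $y$. Then:
\begin{enumerate}
\item the vertices inner to $K$ form a union of $\sim_T$-classes;
\item if $w\sim_Tw'$ are not inner to $K$, then $\beta(w)\mathrel{E_Y}\beta(w')$;
\item $z_y\not\sim_Tz'_y$ for each occurrence $y\notin Y$ of $\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Y$ exists by merging. Call a gate \emph{active} if it is a literal or lies in
$Y$. Call an $E_Y$-class \emph{live} if it contains the root of a positive leaf. By
maximality of $Y$, a gate outside $K$ is active exactly when its anchor is in a live
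class. So, outside $K$, the gates of an island are all active, and those of a branch are
either all active or all inactive.

Since $Q(T)$ is a forest, there is an integer function $d$ on vertices with the
following properties: it is constant on each pair of $T$; it vanishes on outer vertices
and on inner vertices of active gates; and $d(z'_y)=d(z_y)+1$ for inactive $y$. Put
\[
\kappa(w)=\bigl(\text{the $E_Y$-class of }\beta(w),\ d(w)\bigr),
\]
using a new symbol $\infty$ as first coordinate when $w$ is inner to $K$. Then $\kappa$ is
constant on each pair of $T$. All three claims follow once we show that equality of
$\kappa$ is a congruence. We check this one letter at a time.

On outer vertices the relation is $E_Y$, which deals with the par letters. For an active
gate $y$, the function $\kappa$ is constant on $o_y,z_y,z'_y$. This deals with $x_y$, and
with all the letters $c_\alpha$.

The $t$-loops, and the $t$-edges of active gates, have the same value of $\kappa$ at both
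ends, and its first coordinate is a live class. Every other $t$-edge runs from $(D,i)$ to
$(D,i+1)$, where $D$ is not a live class. So the condition holds for $t$.

It remains to treat $x_y$ for inactive $y$. Since $\kappa(z_y)\ne\kappa(z'_y)$, we need
$\kappa(o_y)\ne\kappa(z_y)$. This is clear for $y\in K$, so let $y\notin K$. Let
$\Lambda$ be spanned by the vectors of those pairs of $T$ which meet an active gate in
$Q(T)$. For active $y'$ we have $\pi(o_{y'})-\pi(j(y'))\in\Lambda$, by summing along a
path in $Q(T)$. Hence $E_Y$-equivalent vertices have the same $\pi$ modulo $\Lambda$. On
the other hand, $\pi(o_y)-\pi(j(y))$ is a nonempty signed sum of vectors of other pairs,
namely those on the path from $y$ to $*$. By Lemma~\ref{lem:indep} it is not in
$\Lambda$. So $o_y$ and $j(y)=\beta(z_y)$ lie in different $E_Y$-classes.
\end{proof}

\subsection{Coherence}

\begin{proposition}\label{prop:net}
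Every key $S$ has a schedule. The targets $f$ of any schedule give a proof net
$(\lambda_S,f)$, and any two of these nets are related by rewirings.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:bound} with $T=S$. Since $S$ is complete, part (3) shows that $Y$
contains every $\bot$, and part (2) shows that $E_Y$ has a single class.

Take a schedule, and a switching graph of $(\lambda_S,f)$. Declare two roots equivalent
when their subformulas lie in the same component of this graph. We extend this relation
to the vertex $m_B$ of each par $B=C\parr D$. If the switching keeps the edge to $C$, or
if $o_C$ and $o_D$ are equivalent, put $m_B$ in the class of $o_D$. Otherwise give $m_B$
a class of its own. The classes along $o_B\to m_B\to o_C\to o_D$ then follow one of the
patterns
\[
(i,i,i,i),\qquad(i,k,i,k),\qquad(i,k,l,i),
\]
with $i,k,l$ distinct. Each pattern satisfies the congruence condition. By
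\eqref{eq:targets}, the resulting congruence contains $E_Y$, so the switching graph is
connected. It was obtained from a tree by deleting $p$ edges and adding $q+n=p$ edges, so
it is a tree.

Given schedules $\sigma$ and $\sigma'$, merge the first $i$ entries of $\sigma'$ with
$\sigma$, for $i=0,\dots,q$. This gives a sequence of schedules from $\sigma$ to
$\sigma'$, in which at most one target changes at each step.
\end{proof}

Write $\Theta(S)$ for the rewiring class of these nets.

\begin{proposition}\label{prop:invariant}
Equivalent keys have the same value of $\Theta$.
\end{proposition}

\begin{proof}
Let the keys $S=T+e$ and $S'=T+e'$ differ by a move. Suppose first that deleting $e$
separates the two literals of an island. By Lemma~\ref{lem:shape}, $e'$ must rejoin the
two parts. Then $S$ and $S'$ have the same linking and anchors, and so the same
schedules.

Otherwise deleting $e$ cuts off a component $K$ consisting of $\bot$'s. By
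Lemma~\ref{lem:shape}, each of $e$ and $e'$ has exactly one end inner to $K$. Call their
other ends $u$ and $u'$. The two keys have the same linking, and the same anchors outside
$K$. So they give the same $Y$, $E_Y$ and $\beta$ in Lemma~\ref{lem:bound}. Their anchors
on $K$ are $\beta(u)$ and $\beta(u')$.

We claim that $\beta(u)\mathrel{E_Y}\beta(u')$. For a slide, this follows from parts (1)
and (2) of Lemma~\ref{lem:bound}. A shift uses an edge at an inner vertex of some
$y\in K$, so its letter is $x_y$ or $t$. The letter $x_y$ would make the vector of $e$
zero, contrary to Lemma~\ref{lem:indep}. So the letter is $t$. Then $u$ and $u'$ are the
ends of a $t$-edge, and $\beta(u)=\beta(u')$. This proves the claim. It follows that the
two keys give the same $E_Z$ for every $Z\supseteq Y$.

By merging, $S$ has a schedule which begins by listing $Y$. The entries in $Y$ satisfy the
same conditions for both keys. By the claim, so do all the later entries. So this is also
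a schedule for $S'$.
\end{proof}

\begin{proposition}\label{prop:standard}
Every key is equivalent to the standard system of a proof net.
\end{proposition}

\begin{proof}
We first treat the islands. Let $e_0=\{u,u_1\}$ be the first pair on the path joining the
two literals $y,y^*$ of an island, with $u$ and $u^*$ as in Lemma~\ref{lem:shape}. One can
walk from $u_1$ to $u^*$ along the later pairs of this path and along $t$-edges. Since
$h(u_1)=h(u^*)$, the walk crosses equally many $t$-edges in each direction. The quotient
of a labelled graph by a congruence is folded, once parallel edges with equal labels are
merged, and in a folded graph a path with trivial label is closed. So
$u_1\sim_{S-e_0}u^*$, and we slide $e_0$ to $\{u,u^*\}$.

If $u=z'_y$, shift it to $z_y$, using the $c$-edge of $y$ and the loop with the same
label at $u^*$. Treat $u^*$ in the same way. The pair is now $\{z_y,z_{y^*}\}$, and by
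itself it identifies the inner vertices of both literals with $o_y$. So any other pair
ending at one of these inner vertices can be slid to end at $o_y$.

After doing this for each island, we have a key in which each island is a single
standard pair and every $\bot$ is in a branch. For each occurrence $y$ of $\bot$, let
$e_y$ be the first pair on the path from $y$ to $*$. Anchors are constant on branches, so
once one member of a branch can be scheduled, all can. We may therefore choose a schedule
in which each branch has a single target, and is listed in order of distance from $*$.

We replace each $e_y$ by $\{z_y,o_{f(y)}\}$, in the order of the schedule. Write
$e_y=\{w,v\}$ with $w$ inner to $y$. Either $v=j(y)$, or $v$ is inner to an earlier gate
with the same target. In both cases the standard pairs already in place identify $v$ with
$o_{f(y)}$; in the first case this uses \eqref{eq:targets}. Slide $v$ to $o_{f(y)}$. If
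$w=z'_y$, shift it to $z_y$ using the letter $t$. The final system is standard, and its
net is a proof net by Proposition~\ref{prop:net}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Lemma~\ref{lem:sound} gives a map from $\Pf(A)$ to classes of keys. It is surjective by
Proposition~\ref{prop:standard} and Theorem~\ref{thm:nets}.

In a standard key $S(\lambda,f)$, the anchor of an occurrence $y$ of $\bot$ is
$o_{f(y)}$. So $f$ is the target function of a schedule, and $\Theta(S(\lambda,f))$ is
the class of $(\lambda,f)$. By Proposition~\ref{prop:invariant}, proofs with equivalent
keys have nets related by rewirings. They are then equivalent by
Theorem~\ref{thm:nets}, so the map is injective.

Proposition~\ref{prop:finite} identifies classes of keys with Nielsen classes, and
Lemma~\ref{lem:indep} excludes shorter tuples.
\end{proof}

\section{Geometrical proofs for linear logic}\label{sec:geometry}

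\subsection{Overview}

We now interpret Theorem~\ref{thm:coherence} geometrically, working in the piecewise
linear category. The handlebody notation has the following features.
\begin{enumerate}
\item The ambient space and the fixed graph depend only on the formula.
\item Jumps are not recorded. A jump appears only when one chooses a spine of the
handlebody.
\item Any isotopy fixing the graph is allowed, and nothing is checked along the way.
\item Correctness is the filling condition, which mentions no switchings.
\end{enumerate}
Our results also have limits.
\begin{enumerate}
\item They describe the hom-sets. We give no topological description of cut.
\item Filling is a global condition, whereas correctness in~\cite{DV} is local.
\item In dimension 3, we do not show that every Heegaard surface of genus $g+p$ is
isotopic to the surface of the proof it determines.
\item We do not treat the logic without exchange.
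\end{enumerate}

\subsection{The 4-dimensional calculus}

Choose a disc $D$ in the punctured plane, and identify $\pi_1N_A$ with $F_A$ using
standard loops from $D$ around the punctures. Embed $\Delta_A$ with its vertices in
$D\times\R^2$, so that each edge follows the loop named by its label. The
\emph{handlebody of a proof} is obtained by reading a net from it, joining the two
vertices of each standard pair by an arc in $D\times\R^2$, and thickening the resulting
graph.

We use two standard facts~\cite{Hudson}. First, embeddings of a finite graph in a
4-manifold which are homotopic relative to a subgraph are ambient isotopic relative to
that subgraph. Second, regular neighbourhoods are unique up to ambient isotopy fixing
the polyhedron, and a regular neighbourhood of a polyhedron is also one of any
subpolyhedron to which it collapses. In particular, sliding the end of an arc along the
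rest of a graph changes its regular neighbourhood only by an isotopy fixing the rest of
the graph.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $H$ be a handlebody on $\Delta_A$ with $k$ handles, so that
$\pi_1H\cong\pi_1\Delta_A*F_k$. Choose a $k$-tuple generating $\pi_1H$ over
$\pi_1\Delta_A$, and let $\nu(H)$ be the Nielsen class over $G_A$ of its image in $F_A$.
By Corollary~\ref{cor:marking}, this is independent of the choice. An ambient isotopy
fixing $\Delta_A$ acts trivially on $\pi_1(N_A,o_A)$, so it preserves $\nu(H)$. The
handlebody fills exactly when the tuples in $\nu(H)$ generate $F_A$ over $G_A$.

Every tuple is represented by loops at $o_A$, which by general position are embedded and
meet one another and $\Delta_A$ only there. Thickening them, together with $\Delta_A$,
gives a handlebody whose invariant is the class of the tuple. By the first fact, its
isotopy class depends only on the tuple. Every handlebody arises in this way up to
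isotopy, since the ends of its arcs can be slid to $o_A$.

Permuting or inverting entries does not change the graph. Multiplying one entry by a word
in $G_A$ and the other entries is achieved by sliding an end of its arc around the
corresponding closed path in the rest of the graph. So equivalent tuples give isotopic
handlebodies. Thus $\nu$ is a bijection from isotopy classes of filling handlebodies with
$k$ handles to Nielsen classes of generating $k$-tuples. Now apply
Theorem~\ref{thm:coherence}.
\end{proof}

\subsection{The 3-dimensional calculus}

Let $M$ be a compact orientable 3-manifold with a boundary component $\Sigma$. Consider a
handle decomposition built on a collar of $\Sigma$, with no 0-handles, and with handles
attached in order of index. The level surface between the 1-handles and the 2-handles is
a \emph{Heegaard surface} of $(M,\Sigma)$. If $\Sigma$ has genus $g$ and there are $k$
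1-handles, it has genus $g+k$.

Arcs can be knotted in dimension 3, so we build the slides we need into the manifold.

\begin{definition}
The 2-complex $W$ is obtained from $\Delta_A$ by adding:
\begin{itemize}
\item an unlabelled, or \emph{blank}, edge for each pair of distinct vertices;
\item a triangle of blank edges for each triple of distinct vertices;
\item a square for each pair of distinct edges $u\to v$ and $u'\to v'$ with the same label
and with $\{u,u'\}\ne\{v,v'\}$. Its other two sides are the blank edges $\{u,u'\}$ and
$\{v,v'\}$, which exist because $\Delta_A$ is folded.
\end{itemize}
\end{definition}

\noindent
Each 2-cell has trivial boundary label, so reading labels gives a homomorphism
$\pi_1W\to F_A$. It is surjective, since every letter occurs and any two vertices are
joined by a blank edge.

We thicken $W$ as follows. Take an orientable 3-dimensional handlebody $V$, with a
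0-handle for each vertex of $\Delta_A$ and a 1-handle for each edge. Attach a further
1-handle, orientably, for each blank edge. On the boundary, draw a closed curve following
the attaching loop of each 2-cell, so that the curves are parallel along the 1-handles
and cross only on the 0-handles. Remove each crossing by adding to $V$ a small 1-handle
which carries one strand over the other.

Let $\Sigma$ be the boundary of the enlarged $V$. Build $M_A$ from $\Sigma\times[0,1]$ by
attaching on $\Sigma\times1$ the 1-handles of the blank edges, and then 2-handles along
the curves. Finish with a collar, and cap any spheres with 3-handles. Collapsing handles
to the cells of $W$ gives a surjection $\theta:\pi_1M_A\to F_A$ with
$\theta(\pi_1\Sigma)=G_A$.

For a subcomplex $\Delta_A\subseteq L\subseteq W$, let $C(L)$ be the union of
$\Sigma\times[0,1]$ and the handles of the cells of $L$ outside $\Delta_A$. Let
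$\Sigma(L)$ be its frontier, a closed surface in the interior of $M_A$. By
Lemma~\ref{lem:indep}, the pairs of a key are distinct and nondegenerate, so a key is a
set of blank edges. The \emph{surface of a proof} is $\Sigma(\Delta_A\cup S)$, where $S$
is a standard key read from the proof.

An \emph{expansion} of $L$ adds a new blank edge, together with a 2-cell whose boundary
crosses that edge once and otherwise lies in $L$. It adds a cancelling pair of handles to
$C(L)$. Their union is a ball meeting $C(L)$ in a disc, so $\Sigma(L)$ changes by an
ambient isotopy.

\begin{lemma}\label{lem:expand}
For any set $T$ of blank edges, $\Delta_A\cup T$ expands to a subcomplex $W_T$ whose
blank edges are exactly the pairs of distinct $\sim_T$-equivalent vertices.
\end{lemma}

\begin{proof}
Suppose that the blank edges present, with the diagonal, do not form a congruence. Then
either transitivity or the condition on labelled edges fails. This gives a triangle or a
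square with exactly one missing side, and we expand across it. The new edge joins
$\sim_T$-equivalent vertices. Repeat until a congruence is reached.
\end{proof}

\begin{lemma}\label{lem:surface}
For a key $S$, the surface $\Sigma(\Delta_A\cup S)$ is a Heegaard surface of genus
$g+p$. Equivalent keys give ambient isotopic surfaces.
\end{lemma}

\begin{proof}
The submanifold $C(\Delta_A\cup S)$ is a collar with $p$ 1-handles, and it is ambient
isotopic to $C(W_S)$. Since $S$ is complete, $W_S$ contains every edge of $W$. So only
handles of index 2 and 3 remain, which proves the first claim.

Let distinct keys $T+e$ and $T+e'$ differ by a move. For a shift, $e$ and $e'$ are the
blank sides of a square. Adding that square gives a common expansion of the two
subcomplexes.

For a slide, write $e=\{u,v\}$ and $e'=\{u,v'\}$. The complex $W_T$ contains $\{v,v'\}$,
and by Lemma~\ref{lem:indep} it contains neither $e$ nor $e'$. So the two subcomplexes
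expand to $W_T\cup e$ and $W_T\cup e'$. Adding the triangle on $u,v,v'$ gives a common
expansion of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take any Heegaard surface of genus $g+k$, and let $C$ be the side containing $\Sigma$.
Then $\pi_1C\cong\pi_1\Sigma*F_k$, and this group maps onto $\pi_1M_A$, hence onto
$F_A$. By Corollary~\ref{cor:marking}, the surface determines a Nielsen class of
$k$-tuples generating $F_A$ over $G_A$. An isotopy of a closed surface in the interior
extends to an ambient isotopy fixing the boundary, so this class is an isotopy
invariant. Theorem~\ref{thm:coherence} now gives (2).

Equivalent proofs have isotopic surfaces, by Lemmas~\ref{lem:sound}
and~\ref{lem:surface}. Conversely, for the surface of a proof, the loops through the
1-handles map to the elements $\omega(u)\omega(v)^{-1}$ of its standard key. So the
invariant in (2) recovers the class of the proof, which gives (1).
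\end{proof}

\subsection{Examples}

\begin{example}[An incorrect net]
Let $A=(\bot\otimes1)\parr1$, with letters $x$ for the par and $y$ for the $\bot$. Then
\[
G_A=\langle\, x^2yty^{-2}x^{-2},\ x^2tx^{-2},\ x^3tx^{-3}\,\rangle .
\]
A handle from the $\bot$ to the first $1$ represents $x^2yx^{-2}$. Every loop in the
resulting handlebody has winding number zero about the puncture of $x$, so the handlebody
does not fill.

A handle to the second $1$ represents $s=x^2yx^{-3}$. Conjugating the third generator by
$s$ gives $x^2yty^{-1}x^{-2}$. Together with the first generator, this yields
$x^2yx^{-2}$. Using $s$ again we obtain $x$, and then $y$ and $t$. So this handlebody
fills.
\end{example}

\begin{example}[Moving a unit past a par]
Let $A=\bot\parr((a^\perp\parr a)\otimes1)$, with letters $w$ and $x$ for the outer and
inner pars, and $y$ for the $\bot$. The jumps to $1$ and to $a$ give the elements
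$w^2yw^{-3}$ and $w^2yx^{-3}w^{-3}$, which differ by three turns about the puncture of
$x$. The axiom handle and $G_A$ together generate $w^3xw^{-3}$. So the two handlebodies
are isotopic, by sliding one foot of the $\bot$-handle along the axiom handle and the
graph. The usual side condition, that the premises of a par must already be connected,
is here the existence of a path along which to slide.
\end{example}

\begin{example}[Distinct proofs with the same linking]
The formula $(\bot\otimes\bot)\parr(1\parr1)$ has two proof nets, which differ in both
jumps. They represent the identity and the symmetry of $1\parr1$. Write $w$ and $x$ for
the letters of the outer and inner pars, and $y_1,y_2$ for those of the $\bot$'s. The two
tuples are
\[
(w^2y_1x^{-2}w^{-3},\ w^2y_2x^{-3}w^{-3})\quad\text{and}\quad
(w^2y_1x^{-3}w^{-3},\ w^2y_2x^{-2}w^{-3}).
\]
By Theorem~\ref{thm:four}, their handlebodies are not isotopic, and every filling
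handlebody with two handles is isotopic to one of them.
\end{example}

\end{document}
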